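# Anti-Hermitian axion–fermion interactions: mass generation without four-fermion couplings, at every order of the Schwinger–Dyson skeleton expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massless Dirac fermion and a massless axion with an anti-Hermitian Yukawa coupling $\lambda$, an anti-Hermitian derivative ("anomalous") coupling $\gamma/f_b$, and a cut-off $\Lambda$. Earlier Schwinger–Dyson (SD) analyses, in the rainbow approximation at zero momentum, found a fermion mass only after adding a strong, finely tuned four-fermion interaction. We show that this interaction is not needed. At any fixed loop order and weak coupling, the SD equations with vertex corrections and full momentum dependence have exactly one regular parity-even solution. Its fermion and axion masses are $m\simeq\lambda\gamma\Lambda^2/(8\pi^2f_b)$ and $M\simeq|\lambda|\Lambda/(2\pi)$, with proven error estimates. With a four-fermion term, we solve the gap equation without assuming $m\simeq M$. For $\gamma=0$ we prove that the momentum-dependent rainbow equations have a sharp critical coupling, which we compute to order $\lambda^2$.

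## 1. Introduction

Non-Hermitian Hamiltonians with an antilinear symmetry, such as Parity-Time-reversal (PT) symmetry, can have real spectra [1]. This has motivated field theories with anti-Hermitian fermion masses and interactions [2]. One class of such models, inspired by string theory, couples axions to fermions. It was developed by Alexandre, Mavromatos and Soto [4,5,6] and reviewed by Mavromatos [3].

The main result of [3] is that an anti-Hermitian Yukawa interaction, assisted by an attractive four-fermion interaction of strength $1/f_4^2$, generates the masses

$$
m\simeq M\simeq\frac{|\lambda|\Lambda}{2\pi},\qquad\text{provided}\qquad f_4\simeq\frac{\Lambda}{4\pi}. \tag{1}
$$

The derivation uses bare vertices, momentum-independent self-energies and the ansatz $m\simeq M$. It also concludes that the derivative coupling opposes mass generation, so that the four-fermion term remains necessary.

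Mavromatos, Sarkar and Soto later added a quartic axion coupling and studied renormalisation [7], as well as the rainbow equations and an extension with wave-function renormalisation [8]. Their model has no derivative coupling. Momentum-dependent equations for a Hermitian Yukawa model were solved numerically in [9]. To our knowledge, there is no existence or uniqueness result for the coupled momentum-dependent equations of the anti-Hermitian model, even in the rainbow approximation.

Here we remove the four-fermion interaction and the three approximations behind (1). At every fixed order of the skeleton expansion we prove that

$$
m=\frac{\lambda\gamma\Lambda^2}{8\pi^2f_b}\,[1+O(\varepsilon)],\qquad
M^2=\frac{\lambda^2\Lambda^2}{4\pi^2}\,[1+O(\varepsilon)],\qquad
\varepsilon=\lambda^2\ln\frac1{|\lambda|}+\frac{\gamma^2\Lambda^2}{f_b^2}. \tag{2}
$$

No coupling is strong or tuned. The fermion mass comes from an interference of the two axion couplings which is missing from the equations of [3,6]. Like the axion mass in (1), it is radiative in origin.

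Several ingredients are known. Pilaftsis [10] and Mavromatos and Pilaftsis [11] obtained masses proportional to the product of a Yukawa and an anomalous coupling, from multi-loop graphs with gauge bosons or gravitons. The chiral rotation that we use as a check goes back to Dyson and Foldy [12]. The skeleton expansion is that of [13], and our graph estimates adapt the power counting of [14]. Fixed-point arguments for self-energies at arbitrary finite order appear in Fermi-surface theory [15].

Section 2 defines the model and its SD equations. Section 3 proves (2). Section 4 restores the four-fermion interaction and extends (1) to arbitrary mass ratios. Section 5 contains our conclusions and the limitations of the results.

## 2. The model and its Schwinger–Dyson equations

### 2.1. Action, propagators and skeleton truncations

The Euclidean action is

$$
S_E=\int d^4x\Big[\tfrac12(\partial\phi)^2+\bar\psi\not\!\partial\psi+\bar\psi\big(c\not\!\partial\phi-\lambda\phi\big)\gamma_5\psi+\tfrac G2(\bar\psi\gamma_5\psi)^2\Big], \tag{3}
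$$

with real $\lambda\neq0$, real $c=\gamma/f_b$ and $G=1/f_4^2\ge0$. This is the model of section 4 of [3] without the axial background. For $c=0$ it is the model of section 3 there. Our Dirac matrices are Hermitian and correspond to the $i\gamma^\mu$ of [3], and $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. The vertex for an incoming axion momentum $k$ is

$$v(k)=(ic\not\!k-\lambda)\gamma_5 .$$

We set $\Lambda=1$ and write $\int_q=\int d^4q/(2\pi)^4$. Fermion momenta are restricted to the unit ball, so the fermion propagator vanishes outside it and only axion momenta $|k|\le2$ occur in graphs. As in [3], we consider parity-even propagators, with no chiral mass:

$$
S^{-1}(p)=i\not\!p+\Sigma(p)=i\not\!p\,A(p)+B(p),\qquad D^{-1}(k)=k^2+\Pi(k). \tag{4}
$$

Here $A$, $B$ and $\Pi$ are real radial functions. We write $S=-i\not\!p\,\sigma_V+\sigma_S$. The masses are defined at zero momentum, as in [3]: $m=B(0)$ and $M^2=\Pi(0)$.

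A *vacuum skeleton* is a graph built from the vertex $v$ which stays connected when any one or two lines are cut. Removing a line $e_0$ from a vacuum skeleton with $2n$ vertices gives an $n$-loop self-energy skeleton $\Gamma$. It contributes to $\Sigma$ if $e_0$ is a fermion line, and to $\Pi$ otherwise. Let $\Sigma_n$ and $\Pi_n$ be the sums of these graphs, with their usual signs and symmetry factors, and with $S$ and $D$ on the lines. The SD equations of order $L$ are

$$
\Sigma=b+\sum_{n=1}^L\Sigma_n[S,D],\qquad \Pi=\sum_{n=1}^L\Pi_n[S,D], \tag{5}
$$

$$
b=G\int_q\sigma_S(q). \tag{6}
$$

The case $L=1$ is the rainbow approximation. For $G=0$ and $L=\infty$ these are formally the exact SD equations [13]. The four-fermion term (6) is kept to the same order as in the SD equations of [3].

We record two consequences of parity. For a unit vector $n$, conjugation by $\gamma_5\not\!n$ reflects the momenta in $S$ and $v$, and reverses the sign of $v$.

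First, the right-hand sides of (5) again have the form (4). Indeed, $\Sigma_n(p)$ commutes with $\gamma_5\not\!n$ for all $n\perp p$, so it is a combination of $1$ and $i\not\!p$. The coefficients are real, because $S$ and $v$ are real polynomials in the matrices $i\gamma_\mu$, and such polynomials have real traces.

Second, every three-axion subgraph vanishes. It has an odd number of vertices, so its integrand is odd under a reflection that fixes its two independent external momenta. If a vacuum skeleton falls apart on cutting three axion lines, at least one of the two pieces does not contain $e_0$ and is such a subgraph. We omit these skeletons from now on.

Throughout, we assume

$$
0<|\lambda|\le\tfrac13,\qquad \ell=\ln\frac1{|\lambda|},\qquad \varepsilon=\lambda^2\ell+c^2\le\varepsilon_0(L), \tag{7}
$$

with $\varepsilon_0(L)>0$ sufficiently small. Thus $\lambda^2$, $c^2$ and $|\lambda c|$ are at most $\varepsilon$. The constants $C$, and those implied by $O(\cdot)$, depend only on the loop order. In particular, no relation between $\lambda$ and $c$ is assumed.

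For matrices, $|\cdot|$ is the operator norm, so that $|i\not\!a+a_0|^2=a^2+a_0^2$ for real $a,a_0$. We write $\|\cdot\|$ for the supremum, and $\operatorname{Lip}$ for the Lipschitz constant, on the unit ball. A solution is called *regular* if

$$
\operatorname{Lip}\Sigma\le\tfrac12,\qquad |m|\le1,\qquad k^2+\Pi(k)\ge\tfrac12k^2 . \tag{8}
$$

The free massless propagators satisfy (8), so this condition presupposes neither mass.

### 2.2. Interference of the Yukawa and anomalous couplings

The rainbow terms are

$$
\Sigma_1(p)=-\int_q v(k)S(q)v(-k)\,D(k)\Big|_{k=p-q},\qquad
\Pi_1(k)=\int_q\operatorname{tr}\big[S(q)v(-k)S(q+k)v(k)\big]. \tag{9}
$$

Moving one $\gamma_5$ onto the other gives

$$v(k)S(q)v(-k)=(\lambda-ic\not\!k)(i\not\!q\,\sigma_V+\sigma_S)(\lambda-ic\not\!k).$$

The scalar part of $\Sigma_1$ is therefore

$$
B_1(p)=\int_qD(k)\Big[(c^2k^2-\lambda^2)\,\sigma_S(q)-2\lambda c\,(k\cdot q)\,\sigma_V(q)\Big]. \tag{10}
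$$

The last term survives when $B=0$. The fermion equation in section 4.1 of [3] corresponds instead to the bracket $-(\lambda^2+c^2k^2)\sigma_S$. That expression results from using $v(k)$ at both ends of the axion line, whereas the momentum enters one vertex and leaves the other.

There is a simple formal check of (10). Since

$$\not\!\partial+c\,(\not\!\partial\phi)\gamma_5=e^{c\phi\gamma_5}\not\!\partial\,e^{c\phi\gamma_5},$$

a chiral rotation [12] removes the derivative coupling. It turns the Yukawa term into

$$-\lambda\phi\,\bar\psi\gamma_5e^{-2c\phi\gamma_5}\psi=-\lambda\phi\,\bar\psi\gamma_5\psi+2\lambda c\,\phi^2\bar\psi\psi+\dots$$

With $\langle\phi^2\rangle=1/(16\pi^2)$, the second term gives the mass $\lambda c/(8\pi^2)$. This equals (10) at $p=0$ with free propagators.

No symmetry forbids this mass. Under $\psi\to\gamma_5\psi$, $\bar\psi\to-\bar\psi\gamma_5$, invariance of the Yukawa term requires $\phi\to-\phi$, while invariance of the derivative term requires $\phi\to\phi$.

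## 3. Mass generation in the absence of four-fermion interactions

Define

$$
m_0=\frac{\lambda c}{8\pi^2},\qquad H(x)=1-\frac{3x}4+\frac x2\ln x,\qquad F(u)=1-u\ln\Big(1+\frac1u\Big). \tag{11}
$$

On $[0,1]$ the function $H$ decreases from $1$ to $1/4$, and $\int_0^1H\,dx=1/2$. Also $0\le1-F(u)\le\sqrt u$.

**Result I.** *Let $G=0$, fix any $L\ge1$, and assume (7). Then the SD equations have exactly one regular solution. Uniformly in momentum, it satisfies*

$$
A(p)=1+O(\varepsilon),\qquad B(p)=m_0\big[H(p^2)+O(\varepsilon)\big], \tag{12}
$$

$$
M^2=\frac{\lambda^2}{4\pi^2}\big[1+O(\varepsilon)\big],\qquad D^{-1}(k)=(k^2+M^2)\big[1+O(\sqrt\varepsilon)\big]. \tag{13}
$$

*Thus the axion is always massive, and the fermion is massive if and only if $c\ne0$. Passing to any fixed higher order changes $\Sigma$ by $O(\varepsilon^{L+1})$ and $M^2$ by $O(\lambda^2\varepsilon^L)$.*

Both bare fields are massless, so the graphs contain infrared logarithms. The proof shows that the generated axion mass cuts off all of them, with at most one factor $\ell$ for each factor $\lambda^2$.

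### 3.1. Infrared power counting for skeleton graphs

Let $X$ be a non-empty set of lines of a self-energy skeleton $\Gamma$, containing $I_f$ fermion lines and $I_a$ axion lines. Contract all other lines of $\Gamma$. The resulting graph has $V$ vertices, which we call clusters, and $\nu(X)=I_f+I_a-V+1$ loops. Put

$$
\omega(X)=4\nu(X)-I_f-2I_a=3I_f+2I_a-4V+4. \tag{14}
$$

**Lemma 1.** *One has $\omega(X)\ge2$ for graphs of $\Pi$, and $\omega(X)\ge1$ for graphs of $\Sigma$. If $\omega(X)=1$, then $1\le\nu(X)\le I_a$.*

*Proof.* If $V=1$, then $\omega=3I_f+2I_a\ge2$. Let $V\ge2$. Among the lines of $X\cup\{e_0\}$, give weight $3/2$ to each fermion end and weight $1$ to each axion end. The total weight is $3I_f+2I_a+w_0$, where $w_0=3$ for $\Sigma$ and $w_0=2$ for $\Pi$.

In the vacuum skeleton, at least three lines leave each cluster, and all belong to $X\cup\{e_0\}$. An even number of them are fermionic, and the case of exactly three axion lines has been excluded. So each cluster has weight at least $4$. Equality requires either two fermion ends and one axion end, or four axion ends. Summing over clusters gives $\omega\ge4-w_0$.

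If $\omega=1$, then $\Gamma$ is a graph of $\Sigma$ and every cluster is of one of these two types. Let their numbers be $V_3$ and $V_4$. Counting fermion ends gives $I_f+1=V_3$, so $\nu=I_a-V_4\le I_a$. Finally, $\nu\ge1$ because $\omega>0$. ∎

**Lemma 2.** *Assign $|q|^{-1}$ to each fermion line of $\Gamma$, $(k^2+\lambda^2)^{-1}$ to $r$ chosen axion lines, and $1$ to the other axion lines. On any one line $e$, insert an extra factor $|q_e|^{-1}$ or $\delta(|q_e|-1)$. Then the loop integral, with all line momenta of length at most $2$, is at most $C\ell^{\,r}$, uniformly in the external momentum. For graphs of $\Pi$ it is at most $C$, even if every axion line carries $k^{-2}$.*

Since $1\le2/|q_e|$, the same bounds hold without the extra factor.

*Proof.* Put $\eta=1/\ell$, so that $(k^2+\lambda^2)^{-1}\le|\lambda|^{-\eta}|k|^{\eta-2}\le3|k|^{\eta-2}$. With the extra factor $|q_e|^{-1}$, the integrand is then bounded by a product $C\prod_i|q_i|^{-s_i}$ over the lines, with $s_i\ge0$.

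Divide the domain into regions $2^{-j_i}<|q_i|\le2^{1-j_i}$, with integers $j_i\ge0$, and let $X_j=\{i:j_i\ge j\}$. In each region, build a spanning tree by taking the lines in order of increasing $j_i$ and rejecting those that close a loop. Exactly $\nu(X_j)$ lines of $X_j$ are rejected. Use the momenta of the rejected lines as loop variables. The region contributes at most

$$
C\prod_{i\ \rm rejected}2^{-4j_i}\prod_i2^{s_ij_i}=C\prod_{j\ge1,\;X_j\neq\emptyset}2^{-\Omega(X_j)},\qquad \Omega(X)=4\nu(X)-\sum_{i\in X}s_i .
$$

A region is specified by the chain of distinct non-empty sets among the $X_j$, together with the multiplicity of each set. There are finitely many chains. Summing over multiplicities gives a factor $(2^{\Omega(X)}-1)^{-1}$ for each member of the chain. If $X$ contains $I_r$ of the chosen lines, then

$$\Omega(X)\ge\omega(X)-1+\eta I_r+2(I_a-I_r).$$

Hence $\Omega(X)\ge1$, except possibly when $\omega(X)=1$ and $I_a=I_r$. For these exceptional sets, Lemma 1 gives $1\le\nu(X)\le I_r\le r$, and so $\Omega(X)\ge\eta$. Each of them contributes at most $C\ell$.

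By (14), distinct nested sets with equal $\omega$ have different $\nu$. A chain therefore contains at most $r$ exceptional sets, which proves the bound $C\ell^r$. For graphs of $\Pi$ we have $\Omega\ge\omega-1\ge1$ even with $\eta=0$.

Now let the extra factor be $\delta(|q_e|-1)$, and bound all other factors by their suprema on the region. If $e$ is a rejected line, the delta function integrates to a constant. If $e$ is a tree line, it lies on the loop of some rejected line $e'$, because $\Gamma$ is one-particle irreducible. Then $q_e=\pm q_{e'}+Q$, with $Q$ independent of $q_{e'}$. Integrating the delta function over $|q_{e'}|\le2^{1-j_{e'}}$ gives at most $C2^{-3j_{e'}}$, in place of the volume $C2^{-4j_{e'}}$. This has the same effect as an extra factor $|q_{e'}|^{-1}$, which has already been treated. ∎

### 3.2. Solution of the SD equations at fixed $b$

We now solve (5), treating $b\in[-2,2]$ as a parameter. Result I needs only $b=0$. The other values are used in section 4.

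Let $\mathcal K_f$ be the set of self-energies of the form (4) with $\operatorname{Lip}\Sigma\le1/2$ and $|B(0)|\le3$. Their vector part vanishes at $p=0$, so $A\ge1/2$. For $\Sigma,\Sigma'\in\mathcal K_f$ and $|q|<1$, it follows that

$$
\frac29\le|S|\le\frac2{|q|},\qquad|\nabla S|\le\frac6{q^2},\qquad|\sigma_S|\le\frac{4\|B\|}{q^2},\qquad|S-S'|\le\frac{4\|\Sigma-\Sigma'\|}{q^2}. \tag{15}
$$

At $|q|=1$ the propagator jumps by at most $2$. Differentiating a fermion line therefore produces precisely the two extra factors allowed in Lemma 2.

**The axion equation.** Assume only that $\Sigma\in\mathcal K_f$ and $0<D\le2/k^2$. Since $|v(k)|^2=\lambda^2+c^2k^2$, an internal axion line and its two vertices contribute at most $C\varepsilon/k^2$. A graph of $\Pi_n$ has $n-1$ such lines, so Lemma 2 gives

$$
|\Pi_n(k)|\le C\varepsilon^{n-1}(\lambda^2+c^2k^2). \tag{16}
$$

Expanding the vertices in (9), we also have

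$$\Pi_1(k)=4\lambda^2J(k)+O\big(|\lambda c||k|+c^2k^2\big),\qquad J(k)=\tfrac14\int_q\operatorname{tr}\big[S(q)\gamma_5S(q+k)\gamma_5\big].$$

By (15) and Lemma 2, $|J(k)-J(0)|\le C|k|$, while $J(0)=\int_q|S|^2\ge j_0\equiv1/(648\pi^2)$. Using $2|\lambda||k|\le k^2+\lambda^2$, we obtain

$$
k^2+\sum_{n\le L}\Pi_n(k)=\big(k^2+4\lambda^2J(0)\big)\big[1+O(\sqrt\varepsilon)\big]. \tag{17}
$$

Let $\mathcal K_a$ be the set of measurable radial functions $\Pi$ for which $\Pi/(k^2+\lambda^2)$ is bounded and

$$k^2+\Pi(k)\ge\tfrac12k^2+2j_0\lambda^2 .$$

By (17), the right-hand side of the axion equation belongs to $\mathcal K_a$.

**The fermion equation.** For $\Pi\in\mathcal K_a$, an axion line and its vertices obey the better bound

$$
|v(k)|^2D(k)\le CW(k),\qquad W(k)=\frac{\lambda^2}{k^2+\lambda^2}+c^2 . \tag{18}
$$

A graph of $\Sigma_n$ has $n$ axion lines. Expand the product of their factors $W$. By Lemma 2, each term is at most $C(\lambda^2\ell)^rc^{2(n-r)}\le C\varepsilon^n$, with or without an extra factor.

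Route $p$ along the open fermion line. Then no vertex and no axion propagator depends on $p$, and a derivative in $p$ acts only on fermion propagators. Hence

$$
\|\Sigma_n\|+\operatorname{Lip}\Sigma_n\le C\varepsilon^n . \tag{19}
$$

The right-hand sides of (5) thus map $\mathcal K=\mathcal K_f\times\mathcal K_a$ into itself.

**Contraction.** For two elements of $\mathcal K$, put

$$d_f=\|\Sigma-\Sigma'\|,\qquad d_a=\sup_k\frac{|\Pi(k)-\Pi'(k)|}{k^2+\lambda^2}.$$

Write the difference of each graph as a sum of terms in which one line is replaced by its difference. By (15), a fermion difference costs a factor $Cd_f/|q_e|$. An axion difference costs $Cd_a$, because $|D-D'|=DD'|\Pi-\Pi'|\le Cd_a/(k^2+\lambda^2)$. Since $\Pi_1$ has no internal axion line, Lemma 2 shows that the distances between the images satisfy

$$
\tilde d_f\le C_1\varepsilon\,(d_f+d_a),\qquad\tilde d_a\le C_1d_f+C_1\varepsilon\,d_a . \tag{20}
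$$

The set $\mathcal K$ is complete in the metric $d_f+d_a/(4C_1)$, since its defining inequalities survive uniform limits. For small $\varepsilon$, (20) shows that the map contracts this metric by a factor $1/2$. So (5) has a unique solution $(\Sigma_b,\Pi_b)\in\mathcal K$.

Every regular solution of (5) is one of these. Indeed, (8) and (17) put its $\Pi$ in $\mathcal K_a$, and (19) then gives $|b|\le|m|+C\varepsilon\le2$.

Finally, apply (20) to the solutions for two values $b$ and $b'$. This gives $d_a\le Cd_f$ and $d_f\le|b-b'|+C\varepsilon d_f$, and hence

$$
\|\Sigma_b-\Sigma_{b'}-(b-b')\|\le C\varepsilon\,|b-b'| . \tag{21}
$$

In particular, $m$ is a continuous, strictly increasing function of $b$.

### 3.3. The axion and fermion masses

By (19), the solution obeys

$$
S^{-1}(p)=i\not\!p+m+O(\varepsilon|p|),\qquad A=1+O(\varepsilon). \tag{22}
$$

Therefore $16\pi^2J(0)=F(m^2)+O(\varepsilon)$. Since $\Pi_1(0)=4\lambda^2J(0)$, equations (16) and (17) give

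$$
M^2=\frac{\lambda^2}{4\pi^2}\big[F(m^2)+O(\varepsilon)\big],\qquad D^{-1}=(k^2+M^2)\big[1+O(\sqrt\varepsilon)\big]. \tag{23}
$$

The fermion mass needs a finer estimate, because $m_0$ can be much smaller than any given power of $\varepsilon$. Let $B_n$ be the scalar part of $\Sigma_n$. Split each of its $2n-1$ fermion propagators into vector and scalar parts, and each vertex into its $\lambda$ and $c$ parts. The traces vanish unless the total number of matrices $\gamma_\mu$ is even. There are two kinds of surviving terms.

- A term containing a factor $\sigma_S$ is at most $C\varepsilon^n\|B\|$, by (15), (18) and Lemma 2.
- A term without $\sigma_S$ has an odd number of $c$-vertices, so some axion line joins a $c$-vertex to a $\lambda$-vertex. This line contributes $|\lambda c||k|D(k)\le2|\lambda c|/|k|$. In Lemma 2 we treat it as an unchosen line carrying the extra factor. The term is then at most $C|\lambda c|\varepsilon^{n-1}$.

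Consequently,

$$
\|B_n\|\le C\varepsilon^n\|B\|+C\varepsilon^{n-1}|m_0| . \tag{24}
$$

Put $\rho=|b|+|m_0|$. Then (5) and (24) give $\|B\|\le C\rho$, and (10) gives

$$B(p)=b-2\lambda c\int_qD(k)\,(k\cdot q)\,\sigma_V(q)+O(\varepsilon\rho).$$

From (16), (18) and $\sigma_V=A/(q^2A^2+B^2)$, we have

$$
\Big|D-\frac1{k^2}\Big|=\frac{|\Pi|D}{k^2}\le\frac{CW(k)}{k^2},\qquad
\Big|\sigma_V-\frac1{q^2}\Big|\le\frac{C\varepsilon}{q^2}+\frac{C\rho}{|q|^3}. \tag{25}
$$

By Lemma 2, replacing $D$ by $1/k^2$ and $\sigma_V$ by $1/q^2$ causes an error of at most $C|\lambda c|(\varepsilon+\rho)=O(\varepsilon\rho)$.

The remaining integral is elementary. Put $x=p^2$ and $y=q^2$. We have $-2k\cdot q=k^2+y-x$, and the angular average of $1/k^2$ is $1/\max(x,y)$. Thus

$$-2\lambda c\int_q\frac{k\cdot q}{k^2q^2}=\frac{\lambda c}{16\pi^2}\int_0^1dy\Big[1+\frac{y-x}{\max(x,y)}\Big]=m_0H(x),$$

and we arrive at

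$$
B(p)=b+m_0H(p^2)+O(\varepsilon\rho). \tag{26}
$$

For $G=0$ we have $b=0$. Then $m=O(\varepsilon)$, the solution is regular, and (22), (23) and (26) give (12) and (13).

A solution of fixed higher order lies in the same set $\mathcal K$. By (16), (19) and (20), its distances from the order-$L$ solution satisfy

$$d_f\le C\varepsilon^{L+1}+C\varepsilon(d_f+d_a),\qquad d_a\le C\varepsilon^L+Cd_f+C\varepsilon d_a .$$

Hence $d_f=O(\varepsilon^{L+1})$ and $d_a=O(\varepsilon^L)$. This completes the proof of Result I. ∎

For $c=0$, Result I confirms at every loop order the absence of a fermion mass, which was argued on energetic grounds in [4]. For $c\neq0$, the mass ratio is $|m|/M\simeq|\gamma|\Lambda/(4\pi f_b)$, independently of $\lambda$.

We can also compare with the gravitationally induced mass $M_R$ estimated in [11], which has the same factor $\lambda\gamma/f_b$. Up to factors that distinguish Dirac from Majorana fermions, $m/M_R\sim6144\,\pi^4(\kappa\Lambda)^{-4}$, where $\kappa^{-1}$ is the reduced Planck mass. For $\kappa\Lambda\le1$, the mass (2) is larger by more than five orders of magnitude.

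## 4. Inclusion of attractive four-fermion interactions

We now allow $G>0$. Put $\zeta=G\Lambda^2/(16\pi^2)$, so that the tuning in (1) reads $\zeta\simeq1$. By section 3.2, it only remains to impose (6), which is an equation in one real variable:

$$
b=\zeta\,T(b),\qquad T(b)=16\pi^2\int_q\sigma_S[\Sigma_b]. \tag{27}
$$

### 4.1. The gap equation for arbitrary mass ratios

**Result II.** *Fix $L\ge1$, assume (7), and let $0\le\zeta\le2$.*

*(a) Every regular solution satisfies (23) and*

$$
m\big[1-\zeta F(m^2)\big]=\Big(1-\frac\zeta2\Big)m_0+O\big(\varepsilon(|m|+|m_0|)\big). \tag{28}
$$

*(b) For $\zeta\le1-C\varepsilon$ there is exactly one regular solution. If $c=0$, its fermion is massless.*

*(c) If $c\neq0$, there is a regular solution with $m/m_0\ge1-C\varepsilon$ for every $\zeta\in[0,2]$.*

*(d) If $c=0$, each $m\in(0,1/2]$ occurs for exactly one $\zeta$ and one regular solution, and $1/\zeta=F(m^2)+O(\varepsilon)$.*

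*Proof.* By (22) and (26), $m=b+m_0+O(\varepsilon\rho)$ and

$$
T(b)=\int_0^1\frac{x\,[b+m_0H(x)]}{x+m^2}\,dx+O(\varepsilon\rho)=bF(m^2)+\frac{m_0}2+O(\varepsilon\rho). \tag{29}
$$

In the last step, dropping $m^2$ from the $m_0$ term costs at most $|m_0||m|=O(\varepsilon\rho)$. Inserting (29) in (27) and eliminating $b$ gives (a).

For (c), suppose that $m_0>0$. The other sign is treated in the same way, with $b\le0$. The continuous function $b-\zeta T(b)$ is non-positive at $b=0$, by (29). It is positive at $b=1/\sqrt2$, because $F(1/2)=1-\frac12\ln3<\frac12$. It therefore has a root in $[0,1/\sqrt2)$, and there $(1-C\varepsilon)m_0\le m\le1$.

For (b), the identity $S-S'=S(\Sigma'-\Sigma)S'$, together with (21) and (22), gives

$$|T(b)-T(b')|\le(1+C\varepsilon)|b-b'| .$$

So (27) has at most one root when $\zeta\le1-C\varepsilon$. For $c\ne0$ a root exists by (c). For $c=0$ the root is $b=0$, and $B\equiv0$ by (26).

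For (d), $m=b[1+O(\varepsilon)]$ is continuous and strictly increasing in $b$, so each such $m$ comes from exactly one $b>0$. Then (27) and (29) fix $1/\zeta=T(b)/b=F(m^2)+O(\varepsilon)$. This gives $\zeta<2$, since $F(1/4)>1/2$. ∎

The solution (1) corresponds to the point $m\simeq M$ on the curve in (d). Along that curve, $m/M$ takes every value from $0$ up to order $1/|\lambda|$.

### 4.2. A sharp critical coupling for the Yukawa model

For the rainbow equations at $c=0$, which underlie (1), we can also resolve the window $|\zeta-1|\le C\varepsilon$.

**Result III.** *Let $L=1$ and $c=0$, and assume (7). There is a critical coupling*

$$
\zeta_c=1+\frac{\lambda^2}{32\pi^2}+O(\lambda^4\ell^2) \tag{30}
$$

*with the following properties. For $\zeta\le\zeta_c$, the only regular solution has $B\equiv0$. For $\zeta_c<\zeta\le2$, there is in addition exactly one pair of regular solutions $(A,\pm B,\Pi)$. Their mass $|m|$ increases continuously and strictly with $\zeta$, starting from zero.*

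*Proof.* The equations are invariant under $(b,B)\to(-b,-B)$, so take $0<b\le2$. Put $u=b^2$, $\beta=B/b$ and $\tau=\sigma_S/b$. By (22) and (26), both $A$ and $\beta$ are $1+O(\varepsilon)$. With $N=q^2A^2+u\beta^2$, we have $\sigma_V=A/N$ and $\tau=\beta/N$. Equations (5) become

$$
\begin{aligned}
A(p)&=1-\lambda^2\int_qD(p-q)\,\frac{p\cdot q}{p^2}\,\sigma_V(q),\qquad
\beta(p)=1-\lambda^2\int_qD(p-q)\,\tau(q),\\
\Pi(k)&=4\lambda^2\int_q\big[q\cdot(q+k)\,\sigma_V(q)\sigma_V(q+k)+u\,\tau(q)\tau(q+k)\big].
\end{aligned}\tag{31}
$$

The gap equation is $1/\zeta=t(u)\equiv16\pi^2\int_q\tau$. We show that $t$ is strictly decreasing, and then compute $t(0^+)$.

We need two bounds on the kernel $K(p,q)=p^{-2}+|q||p|^{-3}$, for $p,q$ in the unit ball and $k=p-q$:

$$
\lambda^2\int_p\frac{K(p,q)}{k^2+\lambda^2}\le C\varepsilon,\qquad
\lambda^4\int_p\int_q\frac{K(p,q)}{q^2k^2(k^2+\lambda^2)}\le C\varepsilon^2 . \tag{32}
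$$

In the first bound, the term $p^{-2}$ is covered by Lemma 2. The other term is bounded by $\lambda^2|q|\int d^4p\,|p|^{-3}|p-q|^{-2}$, which converges and is independent of $q$ by scaling. In the second bound, the integral of $K/q^2$ at fixed $k$ is at most $C\ln(4/|k|)$, and the remaining $k$-integral is at most $C\ell^2$.

Let $u<u'$, let $\delta$ denote differences between the two solutions, and put

$$\Delta=(u'-u)\int_q\frac1{q^2(q^2+u')},\qquad Y=\int_q\frac{|\delta A|+|\delta\beta|}{q^2}.$$

In $\sigma_V$ and $\tau$, change first $u$ and then $(A,\beta)$. This gives

$$
\int_q\big(|\delta\sigma_V|+|\delta\tau|\big)\le C(\Delta+Y). \tag{33}
$$

Next we bound $\delta\Pi$. For the first term of $\Pi$, we use (33) and the fact that the angular average of $|q|/|q+k|$ is at most $1$. For the second term, we use (33), the bounds $u\tau,u\tau'\le C$, and the Cauchy–Schwarz estimate $(u'-u)\int_q\tau'(q)\tau'(q+k)\le C\Delta$. The outcome is

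$$|\delta\Pi|\le C\lambda^2(\Delta+Y),\qquad|\delta D|\le\frac{C\lambda^2(\Delta+Y)}{k^2(k^2+\lambda^2)}.$$

Take differences in the first line of (31), divide by $p^2$ and integrate. By (32) and (33), $Y\le C\varepsilon(\Delta+Y)$, and so $Y\le C\varepsilon\Delta$.

The change of $u$ at fixed $(A,\beta)$ lowers $t$ by at least $C^{-1}(u'-u)\int_q(q^2+u')^{-2}$. This is at least a fixed multiple of $\Delta$: the ratio of the two integrals is positive and continuous on $(0,4]$, and tends to $1$ as $u'\to0$. The change of $(A,\beta)$ alters $t$ by at most $CY\le C\varepsilon\Delta$. Hence $t(u')<t(u)$.

The function $t$ is bounded and continuous, and $t(1/2)<1/2$ by (29). All the assertions except (30) now follow, with $\zeta_c=1/t(0^+)$.

As $u\to0$, we have

$$t(u)=\int_0^1\frac{\beta}{A^2}\,dx+o(1)=1+\int_0^1\big[(\beta-1)-2(A-1)\big]dx+O(\varepsilon^2)+o(1).$$

Insert (31), and replace $\sigma_V$ and $\tau$ by $1/q^2$, and $D$ by $1/k^2$. By (25), its analogue for $\tau$, and (32), the error is $O(\varepsilon^2)+o(1)$. The angular average of $p\cdot q/k^2$ is $\min(x,y)/[2\max(x,y)]$. Under the integral we may therefore substitute

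$$\beta-1\to-\frac{\lambda^2}{16\pi^2}(1-\ln x),\qquad A-1\to-\frac{\lambda^2}{16\pi^2}\Big(\frac14-\frac12\ln x\Big).$$

This gives $t(0^+)=1-\lambda^2/(32\pi^2)+O(\varepsilon^2)$, which proves (30). ∎

As $m\to0$, the zero-momentum equations of [3] give instead

$$\zeta\to1+\frac{\lambda^2}{16\pi^2}\ln\Big(1+\frac{4\pi^2}{\lambda^2}\Big).$$

Equation (30) shows that this logarithm is an artefact of taking the self-energies to be constant.

### 4.3. Resummation of the four-fermion interaction

Results II and III concern the truncation (6), which is not controlled by a small parameter at $\zeta\simeq1$. The standard bubble sum of the Nambu–Jona-Lasinio model [16] shows the size of the omitted effects.

At zeroth order in $\lambda$ and $c$, the exchange and direct terms of the four-fermion vertex give

$$\Sigma_G=G\int_q\big[\gamma_5S\gamma_5-\gamma_5\operatorname{tr}(\gamma_5S)\big].$$

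A small constant term $z\gamma_5$ in $S^{-1}$ changes $S$ by $-z\gamma_5/(q^2+m^2)$. It therefore changes $\Sigma_G$ by $(4-1)\zeta F(m^2)\,z\gamma_5$. Summing the chain multiplies the zero-momentum Yukawa vertex, and hence $M^2$ at order $\lambda^2$, by

$$
\big[1-3\zeta F(m^2)\big]^{-1}. \tag{34}
$$

On the massive branch $\zeta F(m^2)=1$, and this factor is $-1/2$. It differs from the factor $2$ quoted for the vertex in [3,5], and it reverses the sign of $M^2$.

The sign change is avoided if the four-fermion term in (3) is replaced by $-\frac G6(\bar\psi\psi)^2$. Then $\Sigma_G=\frac G3\int_q(\operatorname{tr}S-S)$, which again gives (6), so Results II and III hold unchanged. The factor (34) becomes $[1-\zeta F(m^2)/3]^{-1}$, which equals $3/2$ on the massive branch. Result I has $G=0$ and is unaffected by this issue.

## 5. Conclusions and Outlook

The anti-Hermitian Yukawa and derivative couplings of the model of [3] generate masses for both the fermion and the axion by themselves, at arbitrarily weak coupling. We have proved this for the momentum-dependent SD equations at every fixed order of the skeleton expansion, with uniqueness among regular solutions and uniform error estimates. With a four-fermion term, the earlier solution $m\simeq M$ is one point on a curve of solutions. In the rainbow approximation that curve starts at the critical coupling (30).

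The results have the following limitations.

- We have not computed $\varepsilon_0(L)$, and we do not claim convergence as $L\to\infty$ or a construction of the path integral.
- As in [3], the masses are quadratically sensitive to the cut-off, so their coefficients refer to the regularisation that defines the model.
- The masses are Euclidean zero-momentum quantities. We make no claim about poles at timelike momenta, where $M>2|m|$ in Result I places the axion above the two-fermion threshold.
- We have not considered parity-violating or inhomogeneous solutions, or the axial background of [6].

The continuation to timelike momenta requires an analytic regulator. It is the natural next step, since it bears directly on whether the antilinear symmetry remains unbroken in the massive phase.
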